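\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\newcommand{\bd}{{\mathbb{D}}}
\newcommand{\bc}{{\mathbb{C}}}
\newcommand{\br}{{\mathbb{R}}}
\newcommand{\bt}{{\mathbb{T}}}
\newcommand{\bb}{{\mathbb{B}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Zero products of Toeplitz operators]
{On zero products of Toeplitz operators on Bergman spaces with generic weight and applications to the Hardy space of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

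\begin{abstract}
For $\al>-1$, let $A^2_\al$ be the space of analytic functions on the unit disk which are square-integrable with the weight $(1-|z|^2)^\al$, and let $T^\al_f$ be the Toeplitz operator on $A^2_\al$ with a bounded symbol $f$. The zero product problem asks whether
$$
T^\al_fT^\al_g=0
$$
is possible for non-zero $f$ and $g$. We prove that this equality can hold only for a discrete set of $\al$ if $f$ and $g$ vanish near one common point of the unit circle, or if the hyperbolic distance between their supports is positive and attained. This includes all compactly supported symbols, and no regularity or symmetry is assumed. The problem for one prescribed $\al$ is not settled here. We also treat Fock spaces and deduce a zero product theorem on the Hardy space of the ball in $\bc^2$.
\end{abstract}

\maketitle

\section*{Introduction}

Brown and Halmos \cite{bh} showed that the product of two non-zero Toeplitz operators on the Hardy space of the disk is non-zero, and Aleman-Vukoti\'c \cite{av} extended this to any number of factors. The corresponding question on Bergman spaces, Fock spaces and the Hardy space of the ball is known as the zero product problem. We know of no published answer on the Bergman space of the disk, even for two smooth compactly supported symbols.

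In this article we fix the symbols and let the weight vary. Let $\bd$ be the unit disk, $\bt$ its boundary, and $dA=dxdy/\pi$. For $\al>-1$, put $dA_\al=(\al+1)(1-|z|^2)^\al dA$. The weighted Bergman space $A^2_\al$ consists of the analytic functions in $L^2(\bd,dA_\al)$. The Toeplitz operator with symbol $f\in L^\infty(\bd)$ acts on it by
\begin{equation}\label{e01}
(T^\al_fu)(z):=\int_\bd\frac{f(w)u(w)}{(1-z\bar w)^{\al+2}}\,dA_\al(w),
\end{equation}
see Hedenmalm-Korenblum-Zhu \cite{hkz} for these spaces and their kernels.

The basic positive results on the problem are the following.

\begin{theorem}[Ahern-\v Cu\v ckovi\'c \cite{ac1,ac2}]\label{t01}
Let $f,g\in L^\infty(\bd)$. Assume that both symbols are harmonic, or that one of them is radial. If $T^0_fT^0_g=0$, then $f=0$ or $g=0$.
\end{theorem}

Harmonic symbols in several variables were studied by Choe-Koo \cite{ck} and, recently, by Wang-Zhao \cite{wz}. Le \cite{le} treated longer products in which all symbols but one are radial. For the Fock space we refer to Bauer-Le \cite{bl} and to Qin \cite{qin}, who constructed vanishing products there; in one variable the symbols of \cite{qin} are unbounded. For a single operator with an arbitrary compactly supported symbol, there is the finite rank theorem of Luecking \cite{lu}.

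The positive results on products listed above rely on harmonicity or on rotational symmetry. Ours puts conditions on the supports only. Here $\supp f$ is the essential support, a relatively closed subset of $\bd$. Define the set of exceptional weights
$$
E(f,g):=\{\al>-1:\ T^\al_fT^\al_g=0\}.
$$

\begin{theorem}\label{t1}
Let $f,g\in L^\infty(\bd)$ be non-zero. Assume that one of the following holds:
\begin{itemize}
\item[(a)] there is a point of $\bt$ in a neighborhood of which both $f$ and $g$ vanish a.e.;
\item[(b)] the hyperbolic distance between $\supp f$ and $\supp g$ is positive and attained.
\end{itemize}
Then $E(f,g)$ has no accumulation point in $(-1,+\infty)$, and
\begin{equation}\label{e02}
\sum_{\al\in E(f,g),\ \al\ge1}\frac1\al<+\infty .
\end{equation}
\end{theorem}

Condition (a) holds for all pairs of compactly supported symbols. Condition (b) holds whenever the supports are disjoint and one of them is compact. We do not claim that $E(f,g)$ is empty, so the theorem does not answer the question for a prescribed weight. On the other hand, the Hardy space of the ball in $\bc^2$ contains all the spaces $A^2_k$, $k=0,1,\dots$, at once. There \eqref{e02} gives a statement without exceptional parameters, see Corollary \ref{c3}.

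The difficult case is $fg=0$. If the supports are far apart, the two operators are asymptotically orthogonal: their product is exponentially small as $\al\to+\infty$, and we must show that it does not cancel completely. Since the symbols may oscillate and decay arbitrarily near the edges of their supports, no asymptotic expansion is available. Instead, we continue the matrix elements to complex $\al$ and isolate one pair of boundary points, next to which all other contributions are negligible on the logarithmic scale. The contribution of this pair is bounded from below by a nonlinear and quantitative variant of Titchmarsh's convolution theorem \cite{ti}.

Section \ref{s1} collects the tools and states the non-vanishing theorem on which everything rests. Theorem \ref{t1} is derived from it in Section \ref{s2}, and the non-vanishing theorem is proved in Section \ref{s3}. Fock spaces and the Hardy space of the ball are considered in Section \ref{s4}. A geometric proposition is proved in the Appendix.

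We write $\xi\cdot x=\sum\xi_jx_j$ for $\xi,x\in\bc^3$, and $\bb_R$ for the closed ball of radius $R$ about the origin in $\bc^3$. The total variation of a complex measure $\mu$ is $\|\mu\|$. Constants with an index keep their values, while $C$ may vary.

\section{Some auxiliary notions and facts}\label{s1}

\subsection{Supports and outer disks}\label{s11}
Let $\Omega$ be either $\bd$ with the hyperbolic metric of curvature $-1$, or $\bc$ with the Euclidean metric. Accordingly, set
\begin{equation}\label{e11}
\Psi(z,w):=\log\frac{(1-|z|^2)(1-|w|^2)}{|1-\bar zw|^2}\qquad\text{or}\qquad\Psi(z,w):=-|z-w|^2 .
\end{equation}
In both cases $\Psi\le0$, and $\Psi$ is a function of the distance $d(z,w)$ whose derivative is negative for $d>0$.

We consider pairs of bounded, relatively closed sets $S_1,S_2\subset\Omega$ of three types. \emph{Types} (a) \emph{and} (b) are the pairs $S_1=\supp f$, $S_2=\supp g$ described in Theorem \ref{t1}; here $\Omega=\bd$. \emph{Type} (c) means that $S_1,S_2$ are compact and each has at least two points.

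Let $S\subset\Omega$ be bounded and $z_0\in S$. An \emph{outer disk} for $S$ at $z_0$ is an open Euclidean disk $D\subset\Omega$ which lies in the unbounded component of $\bc\setminus\overline S$ and has $z_0$ on its boundary. Its \emph{normal} is the unit vector at $z_0$ directed to the center of $D$.

\begin{proposition}\label{p1}
Let $(S_1,S_2)$ be of type {\rm(a)} or {\rm(c)}. Then there are distinct points $z_0\in S_1$, $w_0\in S_2$, and outer disks for $S_1$ at $z_0$ and for $S_2$ at $w_0$, whose normals point strictly to the same side of the geodesic through $z_0$ and $w_0$.
\end{proposition}

The proof is in the Appendix.

\subsection{Laplace transforms of compactly supported measures}\label{s12}
Let $\nu\ne0$ be a compactly supported complex measure on $\br$, let $h=\max\supp\nu$, and let $\re c>0$. Then
\begin{equation}\label{e12}
\frac1N\log\Big|\int e^{Nct}\,d\nu(t)\Big|\longrightarrow h\re c
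\end{equation}
as $N\to+\infty$ outside a set of zero density. This is Cartwright's theorem on the completely regular growth of entire functions of exponential type bounded on a line, combined with the Paley-Wiener theorem; see Levin \cite[Chap. V]{lev}.

\begin{lemma}\label{l1}
Let $\mu$ be a compactly supported complex measure on $\br^2$ with $0\in\supp\mu$. Let $|c|=1$, $\re c>0$. Then there is $v\in(-1,1)$ such that
$$
\Big|\int e^{Nc(X+vY)}\,d\mu(X,Y)\Big|\ge e^{-2N}
$$
for all $N>0$ outside a set of zero density.
\end{lemma}

\begin{proof}
By \eqref{e12}, it is enough to find $v\in(-1,1)$ such that the image of $\mu$ under $X+vY$ does not vanish on $(-1,+\infty)$. Suppose there is none. Then $\int\chi(X+vY)\,d\mu=0$ for $|v|<1$ and all $\chi\in C^\infty(\br)$ supported in $(-1,+\infty)$. Differentiating at $v=0$, we get $\int Y^k\chi^{(k)}(X)\,d\mu=0$. Every such $\chi$ is the $k$-th derivative of another one, so $\int Y^k\chi(X)\,d\mu=0$ for all $k$ and $\chi$. Hence $\mu$ vanishes on $\{X>-1\}$, a contradiction.
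\end{proof}

\subsection{Measures of product type and peaking phases}\label{s13}
A finite complex measure $\sigma$ on $\Omega\times\Omega$ is of \emph{product type} if
$$
d\sigma(z,w)=a(z,w)\,d\mu_1(z)\,d\mu_2(w),
$$
where $a$ is real-analytic and zero-free on $\Omega\times\Omega$, and $\mu_1,\mu_2$ are finite complex measures on $\Omega$ with bounded supports $S_1,S_2$.

Fix $(z_0,w_0)\in S_1\times S_2$. We shall use real-analytic coordinates $(s_1,t_1)$ centered at $z_0$ and $(s_2,t_2)$ centered at $w_0$. We give weight $2$ to $s_1,s_2$ and weight $1$ to $t_1,t_2$. The symbol $O_k$ denotes a convergent power series whose monomials all have weight at least $k$.

Let $0<\g\le1$ and $\ep\ge0$. Let $\Phi$ be a complex-valued function which is continuous on $S_1\times S_2$ and real-analytic near $(z_0,w_0)$. We call $\Phi$ a \emph{$(\g,\ep)$-peaking phase} if, in some coordinates as above,
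\begin{itemize}
\item[(P1)] $s_j\le-t_j^2$ on $S_j$ near the origin of the coordinates, $j=1,2$;
\item[(P2)] $\Phi=c_1s_1+c_2s_2+Q(t_1,t_2)+O_3$, where $|c_j|=1$, $\re c_j\ge\g$, and $Q$ is a quadratic form with $|Q(t)|\le\ep|t|^2$ for $t\in\bc^2$;
\item[(P3)] for every neighborhood $V$ of $(z_0,w_0)$, the supremum of $\re\Phi$ over $(S_1\times S_2)\setminus V$ is negative.
\end{itemize}

\begin{theorem}\label{t2}
For every $\g\in(0,1]$ there is $\ep(\g)>0$ with the following property. If $\sigma$ is of product type and $\Phi$ is a $(\g,\ep(\g))$-peaking phase, then
$$
\int\bar z^jw^ke^{\lambda\Phi}\,d\sigma\ne0
$$
for some integers $j,k\ge0$ and some $\lambda>0$.
\end{theorem}

We prove this in Section \ref{s3}.

\section{Proof of the main theorem}\label{s2}

\subsection{Matrix elements as Laplace transforms}\label{s21}
For a measure $\sigma$ of product type, put
\begin{equation}\label{e21}
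I_{jk}(\al):=\int\bar z^jw^ke^{\al\Psi(z,w)}\,d\sigma(z,w),\qquad j,k\ge0 .
\end{equation}
As $\Psi\le0$, these functions are bounded and continuous for $\re\al\ge0$, and analytic for $\re\al>0$.

\begin{lemma}\label{l2}
Let $f,g\in L^\infty(\bd)$ and
\begin{equation}\label{e22}
d\sigma=(1-z\bar w)^{-2}f(z)g(w)\,dA(z)\,dA(w).
\end{equation}
Then $\sigma$ is of product type, the functions $I_{jk}$ are analytic for $\re\al>-1$, and all of them vanish on $E(f,g)$.
\end{lemma}

\begin{proof}
For $\al>-1$ one has $\int_\bd|1-z\bar w|^{-\al-2}dA_\al(w)\le C\log\frac e{1-|z|}$, see \cite[Thm. 1.7]{hkz}. So $|1-\bar zw|^\al e^{\al\Psi}$ is $|\sigma|$-integrable. Taking $\al=0$, we see that $\sigma$ is finite. For $-1<\al<0$ we have $|1-\bar zw|^\al\ge1/2$, so $e^{\al\Psi}$ is integrable, too. This gives the analyticity.

By \eqref{e01} and Fubini's theorem,
\begin{equation}\label{e23}
\langle T^\al_fT^\al_gz^k,z^j\rangle=(\al+1)^2\int\bar z^jw^k(1-\bar zw)^\al e^{\al\Psi}\,d\sigma .
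\end{equation}
Let $\al\in E(f,g)$. Then all these integrals vanish. They still vanish if we insert the factor $(1-t\bar zw)^{-\al}$, $0<t<1$, which is a uniform limit of polynomials in $\bar zw$. This factor is at most $2$ in modulus if $\al<0$, and at most $2^\al|1-\bar zw|^{-\al}$ if $\al\ge0$. Letting $t\to1$, we get $I_{jk}(\al)=0$ by dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}\label{s22}

\begin{proposition}\label{p2}
Let $\sigma$ be of product type, with $(S_1,S_2)$ of type {\rm(a)}, {\rm(b)} or {\rm(c)}. Then some $I_{jk}$ is not identically zero in the half-plane $\re\al\ge0$.
\end{proposition}

\begin{proof}
Suppose that all $I_{jk}$ vanish identically. We construct a peaking phase which contradicts Theorem \ref{t2}.

\emph{Types} (a) \emph{and} (c). Take $z_0,w_0$ and the outer disks $D_1,D_2$ from Proposition \ref{p1}, and let $e_1,e_2$ be the normals. After shrinking the disks, $\overline{D_j}$ meets $\overline{S_j}$ at one point only. Let $m_j=n_j+i\tau_j$ be a M\"obius map of $D_j$ onto the right half-plane which sends this point to $0$. Then $m_j$ is finite and $n_j\le0$ on $\overline{S_j}$.

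We use $(n_1,\tau_1,n_2,\tau_2)$ as coordinates, and all derivatives below are taken at $(z_0,w_0)$. The vector $\partial/\partial\tau_j$ is a positive multiple of $ie_j$. Let $e$ be the unit tangent field of the geodesic running from $w_0$ to $z_0$. The gradient of $\Psi$ in $z$ is a negative multiple of $e(z_0)$, and its gradient in $w$ is a positive multiple of $e(w_0)$. Since $e_1,e_2$ point to the same side of the geodesic, the scalar products $\langle e(z_0),ie_1\rangle$ and $\langle e(w_0),ie_2\rangle$ are non-zero and have the same sign. Therefore $\Psi_{\tau_1}\Psi_{\tau_2}<0$, and we can choose $\iota\in\{i,-i\}$ so that
$$
b_1:=-i\iota\Psi_{\tau_1}>0,\qquad b_2:=i\iota\Psi_{\tau_2}>0 .
$$
Put $a_j:=b_j+\iota\Psi_{n_j}$, so that $\re a_j=b_j$, and $\Psi_0:=\Psi(z_0,w_0)$. Give weight $2$ to $n_j$ and weight $1$ to $\tau_j$. The terms linear in $\tau_j$ cancel in the following sum:
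\begin{equation}\label{e24}
\iota(\Psi-\Psi_0)+b_1\overline{m_1}+b_2m_2=a_1n_1+a_2n_2+Q_0(\tau_1,\tau_2)+O_3,
\end{equation}
where $Q_0$ is a quadratic form.

For $K>0$, define
$$
h_j(m):=\frac{b_jm}{1-Ka_jm/b_j},\qquad
\Phi:=\iota(\Psi-\Psi_0)+h_1\big(\overline{m_1(z)}\big)+h_2(m_2(w)).
$$
If $\re m\le0$ and $m\ne0$, then $\re(1/h_j(m))\le-K/b_j$. So the pole of $h_j$ lies in the open right half-plane, and $\re h_j(m)<0$ for these $m$. Since $\re\Phi=\re h_1+\re h_2$ and the sets $\overline{S_j}$ are compact, (P3) holds.

Next, $h_j(m)=b_jm+Ka_jm^2+\dots$, and \eqref{e24} gives
$$
\Phi=a_1(n_1-K\tau_1^2)+a_2(n_2-K\tau_2^2)+Q_0(\tau_1,\tau_2)+O_3 .
$$
Set $s_j=|a_j|(n_j-K\tau_j^2)$, $t_j=(K|a_j|)^{1/2}\tau_j$ and $c_j=a_j/|a_j|$. This change of coordinates respects the weights. Now (P1) holds, and (P2) holds with $\g=\min_j\re c_j$ and $\ep=C/K$, where $\g$ and $C$ do not depend on $K$. We fix $K$ with $C/K\le\ep(\g)$.

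The function $e^{\lambda h_2(m_2(w))}$ is analytic on the Riemann sphere except at one point of $D_2$. As $D_2$ is an outer disk, Runge's theorem shows that this function is a uniform limit on $\overline{S_2}$ of polynomials in $w$. Likewise, $e^{\lambda h_1(\overline{m_1(z)})}$ is a uniform limit on $\overline{S_1}$ of polynomials in $\bar z$. So the equalities $I_{jk}(\iota\lambda)=0$ give $\int\bar z^jw^ke^{\lambda\Phi}d\sigma=0$ for all $j,k$ and $\lambda>0$. This contradicts Theorem \ref{t2}.

\emph{Type} (b). By dilation and dominated convergence,
\begin{equation}\label{e25}
\int U(\bar z,w)e^{\lambda\Psi}\,d\sigma=0,\qquad\lambda>0,
\end{equation}
for every bounded analytic function $U$ on $\bd^2$. This property is preserved when one automorphism of $\bd$ is applied to both variables. So we may assume that the distance between the supports is attained at real points $z_0\in S_1$, $w_0\in S_2$. With $\Psi_0=\Psi(z_0,w_0)$, put
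$$
p_1(z):=\Psi(z,w_0)-\Psi_0,\quad p_2(w):=\Psi(z_0,w)-\Psi_0,\quad
h_0:=2\log\frac{(1-\bar zw)(1-z_0w_0)}{(1-\bar zw_0)(1-z_0w)},
$$
where $h_0=0$ at $(z_0,w_0)$. Then $\Psi-\Psi_0+\re h_0=p_1+p_2$. Moreover, $p_j\le0$ on $S_j$, and $p_j\to-\infty$ at $\bt$.

The zero set of $p_1$ is the hyperbolic circle $\Gamma_1$ about $w_0$ through $z_0$. It is not contained in $S_1$. Indeed, $w_0$ is not isolated in $S_2$, and the other points near $w_0$ are closer to $\Gamma_1$ than $w_0$ is. Let $o\in\br$ be the Euclidean center of $\Gamma_1$. On $\Gamma_1$ we have
$$
(z-z_0)^2\,\frac{z_0-o}{z-o}=-|z-z_0|^2 .
$$
By Runge's theorem, there is a polynomial $\pi_1$ with $\pi_1(z_0)=1$ which differs from $(z_0-o)/(z-o)$ by at most $1/2$ on $S_1\cap\Gamma_1$. So $k_1:=(z-z_0)^2\pi_1$ has negative real part on $(S_1\cap\Gamma_1)\setminus\{z_0\}$.

The functions $p_1$ and $\tau_1:=\im z$ are coordinates near $z_0$, and
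$$k_1=-\tau_1^2+O(|p_1\tau_1|+p_1^2+|\tau_1|^3).$$
Thus $\re k_1\le|p_1|-\tau_1^2/2$ in a fixed neighborhood of $z_0$. For $0<\eta\le1/2$, set
$$
s_1:=p_1+\eta\re k_1,\qquad t_1:=(\eta/2)^{1/2}\tau_1 .
$$
On $S_1$, we have $s_1\le p_1/2-t_1^2$ in this neighborhood. Outside it, the supremum of $s_1$ on $S_1$ is negative for small $\eta$, by compactness. Define $k_2,s_2,t_2$ in the same way, and put
$$
\Phi:=\Psi-\Psi_0+h_0+\eta\,\overline{k_1(z)}+\eta\,k_2(w).
$$
Then $\re\Phi=s_1+s_2$, and (P1), (P3) hold.

The expansion of $h_0+\eta\overline{k_1}+\eta k_2$ begins with a real combination of $(\bar z-z_0)(w-w_0)$, $(\bar z-z_0)^2$ and $(w-w_0)^2$. Since $z-z_0=i\tau_1+O_2$ and $w-w_0=i\tau_2+O_2$, we get $\im\Phi=O_3$. Hence $\Phi$ is a $(1,0)$-peaking phase. Finally, $e^{\lambda(\Phi-\Psi)}$ is a bounded analytic function of $(\bar z,w)$ for $\lambda>0$. So \eqref{e25} contradicts Theorem \ref{t2}.
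\end{proof}

\noindent{\it Proof of Theorem \ref{t1}.}
Apply Proposition \ref{p2} to the measure \eqref{e22}. By Lemma \ref{l2}, the set $E(f,g)$ lies in the zero set of a non-zero function which is analytic for $\re\al>-1$ and bounded for $\re\al\ge0$. So it has no accumulation point in $(-1,+\infty)$, and \eqref{e02} follows from the Blaschke condition in the right half-plane. \hfill$\Box$

\section{Proof of the non-vanishing theorem}\label{s3}

Theorem \ref{t2} follows by rescaling from the next estimate. When $r=0$ and $\rho=0$, the integral in it is simply a product of two Laplace transforms. The point is that the admissible size of $r$ and $\rho$ does not depend on $N$.

\begin{proposition}\label{p3}
There are absolute constants $C_0,R_0\ge1$ and $\delta_0>0$ with the following property. Let $N\ge1$, let $\nu_1,\nu_2$ be complex measures on $\bb_1$, and let $F_j(\xi)=\int e^{N\xi\cdot x}d\nu_j(x)$. Assume that
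\begin{equation}\label{e31}
\|\nu_j\|\le e^N,\qquad\max_{\bb_1}|F_j|\ge e^{-2N},\qquad j=1,2 .
\end{equation}
Let $r$ (with values in $\bc^3$) and $\rho$ (with values in $\bc$) be analytic near $\bb_{R_0}\times\bb_{R_0}$ and bounded by $\delta_0$ on this set. Then, for some $\zeta\in\bb_1$,
\begin{equation}\label{e32}
\Big|\iint e^{N(\zeta\cdot(x+y+r(x,y))+\rho(x,y))}\,d\nu_1(x)\,d\nu_2(y)\Big|\ge e^{-C_0N}.
\end{equation}
\end{proposition}

The proposition is proved in Steps 1--3, and the theorem in Step 4. The constant $\delta_0$ is chosen last.

\subsection{STEP 1. Points where a Laplace transform is almost an exponential}
We use the contact set argument of Alexandrov-Bakelman-Pucci, in the form of sliding paraboloids; see, for instance, Savin \cite{sa}. Lebesgue measure in $\bc^3=\br^6$ is denoted by $|\cdot|$. Fix $\varrho\in(0,1/4)$ with
\begin{equation}\label{e33}
2^6\big((1+2\varrho)^6-1\big)<1/2 .
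\end{equation}

\begin{lemma}\label{l3}
There are absolute constants $M,C_2\ge1$ such that the following holds for $u=N^{-1}\log|F_j|$, $j=1,2$. There are a compact set $\Gamma\subset\bb_{1+2\varrho}$ with $|\Gamma|\ge|\bb_1|$, and a map $p:\bc^3\to\bb_M$ with an absolute Lipschitz constant, such that for $\xi\in\Gamma$ and $\eta\in\bc^3$
\begin{equation}\label{e34}
u(\xi)\ge-C_2,\qquad u(\xi+\eta)\le u(\xi)+\re(p(\xi)\cdot\eta)+M|\eta|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The function $u$ is subharmonic, $u(\xi)\le1+|\xi|$, and $u(\xi_*)\ge-2$ for some $\xi_*\in\bb_1$. On the ball of radius $3$ about $\xi_*$, the function $5-u$ is non-negative and has mean at most $7$. So, for each $v\in\bb_1$, the ball of radius $\varrho$ about $v$ contains a point where $u\ge-C_1$, with $C_1=7(3/\varrho)^6$.

Let $\xi$ be a point of global maximum of $u-M|\cdot-v|^2$, and let $d=|\xi-v|$. Then
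$$
2+d-Md^2\ge u(\xi)-Md^2\ge-C_1-M\varrho^2 .
$$
We fix $M$ so large that this forces $d\le2\varrho$. It also gives $u(\xi)\ge-C_2$ with $C_2=C_1+M$. Let $\Gamma$ be the set of all such points $\xi$, as $v$ runs over $\bb_1$. It is a compact subset of $\bb_{1+2\varrho}$.

Since $F_j\ne0$ on $\Gamma$, the function $u$ is harmonic near $\Gamma$. The point $v$ is recovered from $\xi$ by $v(\xi)=\xi-\nabla u(\xi)/(2M)$, and $v(\Gamma)=\bb_1$. On $\Gamma$, the Jacobi matrix $I-D^2u/(2M)$ is non-negative and has trace $6$. Its determinant is therefore at most $1$, and the area formula gives $|\bb_1|\le|\Gamma|$. The second inequality in \eqref{e34} is the maximum property of $\xi$, with $p(\xi)=2M\,\overline{(\xi-v(\xi))}\in\bb_M$.

It remains to prove that $p$ is Lipschitz. Let $\xi_1,\xi_2\in\Gamma$ and $d=|\xi_1-\xi_2|$. Let $P_1,P_2\ge u$ be the quadratic majorants given by \eqref{e34} at these points. By subharmonicity, the mean of $P_i-u$ over the ball of radius $2d$ about $\xi_i$ is at most $4Md^2$. Hence the mean of $|P_1-P_2|$ over the ball of radius $d$ about $\xi_1$ is at most $2^9Md^2$. The function $P_1-P_2$ is affine, so its gradient
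$$\overline{p(\xi_1)}-\overline{p(\xi_2)}-2M(\xi_1-\xi_2)$$
has norm at most $Cd$. Thus $p$ is Lipschitz on $\Gamma$ with an absolute constant. We extend it to $\bc^3$ by Kirszbraun's theorem and compose with the projection onto $\bb_M$.
\end{proof}

We write $\Gamma,p$ for the objects attached to $F_1$, and $\Gamma',q$ for those attached to $F_2$.

\subsection{STEP 2. The choice of $\zeta$}
Set $C_3=e^{3+C_2}(1+M)$ and $R_0=M+100C_3$. For $\zeta\in\bb_1$, let $\phi_\zeta=\zeta\cdot r+\rho$. Consider the system
\begin{equation}\label{e35}
\xi=\zeta+\partial_x\phi_\zeta(p(\xi),q(\xi')),\qquad\xi'=\zeta+\partial_y\phi_\zeta(p(\xi),q(\xi')).
\end{equation}
By Cauchy's estimates, the first and second derivatives of $r$ and $\rho$ on $\bb_M\times\bb_M$ are at most $C\delta_0$. So, for small $\delta_0$, the right-hand side of \eqref{e35} is a contraction in $(\xi,\xi')$, and there is a unique solution $\xi(\zeta),\xi'(\zeta)$. The maps $\xi(\zeta)-\zeta$ and $\xi'(\zeta)-\zeta$ are bounded by $C\delta_0$ and are $C\delta_0$-Lipschitz.

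For small $\delta_0$, it follows that $\zeta\mapsto\xi(\zeta)$ maps $\bb_1$ injectively into $\bb_{1+2\varrho}$ and has a $2$-Lipschitz inverse. By Lemma \ref{l3} and \eqref{e33},
$$
|\{\zeta\in\bb_1:\xi(\zeta)\notin\Gamma\}|\le2^6\,|\bb_{1+2\varrho}\setminus\Gamma|<|\bb_1|/2 .
$$
The same holds for $\xi'$ and $\Gamma'$. We can therefore fix $\zeta\in\bb_1$ for which the solution of \eqref{e35} satisfies $\xi\in\Gamma$ and $\xi'\in\Gamma'$. From now on, $p=p(\xi)$ and $q=q(\xi')$.

\subsection{STEP 3. Moment bounds and the proof of Proposition \ref{p3}}
Define the complex measures of total mass one
$$
d\tilde\nu_1=\frac{e^{N\xi\cdot x}}{F_1(\xi)}\,d\nu_1,\qquad d\tilde\nu_2=\frac{e^{N\xi'\cdot y}}{F_2(\xi')}\,d\nu_2 .
$$
Let $X=(x-p,y-q)\in\bc^6$ and $\vartheta_k=\min\{1,\sqrt{k/N}\}$.

\begin{lemma}\label{l4}
For every multi-index $\kappa$ of length $k\ge1$,
$$
\Big|\iint X^\kappa\,d\tilde\nu_1\,d\tilde\nu_2\Big|\le(C_3\vartheta_k)^k .
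$$
\end{lemma}

\begin{proof}
The integral factorizes, and $\vartheta_k$ is non-decreasing in $k$. So it suffices to bound $\int(x-p)^\kappa d\tilde\nu_1$. By \eqref{e34},
$$
\Big|\int e^{\eta\cdot(x-p)}\,d\tilde\nu_1\Big|=\Big|e^{-\eta\cdot p}\,\frac{F_1(\xi+\eta/N)}{F_1(\xi)}\Big|\le e^{M|\eta|^2/N}.
$$
Cauchy's estimate with radii $|\eta_i|=(N\kappa_i/M)^{1/2}$ bounds the moment by $e^k(Mk/N)^{k/2}$. This is enough for $k\le N$. For $k>N$, we use $\|\tilde\nu_1\|\le e^{(3+C_2)N}$ and the bound $|x-p|\le1+M$ on the support.
\end{proof}

Let $W(X)$ be the remainder in the first order Taylor expansion of $\phi_\zeta$ at $(p,q)$. By \eqref{e35},
$$
\zeta\cdot(x+y)+\phi_\zeta(x,y)=\xi\cdot x+\xi'\cdot y+W_0+W(X),
$$
where $W_0$ is a constant with $|W_0|\le C\delta_0$. So the integral in \eqref{e32} equals
\begin{equation}\label{e36}
F_1(\xi)F_2(\xi')\,e^{NW_0}\iint e^{NW(X)}\,d\tilde\nu_1\,d\tilde\nu_2 .
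\end{equation}
Write $|X|_\infty=\max_i|X_i|$. The function $W$ is analytic on the polydisk $|X|_\infty\le40C_3$, and $|W(X)|\le C\delta_0|X|_\infty^2$ there. Note that $N\vartheta_k^2\le k$. If $\delta_0$ is small enough, we thus have $|W_0|\le1$ and
$$
N|W(X)|\le k\quad\text{for }|X|_\infty\le40C_3\vartheta_k,\qquad k\ge1 .
$$
Hence each Taylor coefficient of $e^{NW}$ of degree $k$ is at most $e^k(40C_3\vartheta_k)^{-k}$ in modulus. There are at most $6^k$ of them, and those of degree one vanish. The Taylor series converges uniformly on the support of $\tilde\nu_1\otimes\tilde\nu_2$, where $|X|_\infty\le C_3$. By Lemma \ref{l4},
$$
\Big|\iint e^{NW}\,d\tilde\nu_1\,d\tilde\nu_2-1\Big|\le\sum_{k\ge2}\Big(\frac{6e}{40}\Big)^k<\frac12 .
$$
So the modulus of \eqref{e36} is at least $\frac12e^{-(2C_2+1)N}$. Proposition \ref{p3} follows, with $C_0=2C_2+2$. \hfill$\Box$

\subsection{STEP 4. Localization and the proof of Theorem \ref{t2}}
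Put
$$
L=\frac{4(C_0+5)}\g,\qquad\ep(\g)=\min\Big\{\frac\g4,\ \frac{\delta_0}{8LR_0^2}\Big\}.
$$
Let $\Phi$ be a $(\g,\ep(\g))$-peaking phase, and suppose that all integrals in Theorem \ref{t2} vanish.

Choose constant multiples $Z_1$ of $\bar z-\bar z_0$ and $Z_2$ of $w-w_0$ so that $Z_j=t_j+O_2$. Write $s=|s_1|+|s_2|$. By (P1) and (P2), there is a neighborhood $V=V_1\times V_2$ of $(z_0,w_0)$ such that
\begin{equation}\label{e37}
\re\Phi\le-\g s/2,\quad|\Phi|\le2s,\quad|Z_1|,|Z_2|\le2\sqrt s\qquad\text{on }(S_1\times S_2)\cap V .
\end{equation}
By (P3), $\re\Phi\le-\delta<0$ on $(S_1\times S_2)\setminus V$. Set
$$
Z_0:=\frac\Phi{1-\Phi/\delta}=\delta\Big(\int_0^\infty e^{-t+t\Phi/\delta}\,dt-1\Big).
$$
Then $|Z_0|\le\min\{|\Phi|,\delta\}$ on $S_1\times S_2$. The integral formula shows that $\sigma$ annihilates the product of $e^{\lambda\Phi}$, $\lambda>0$, with any polynomial in the bounded functions $Z_0,Z_1,Z_2$. For $\om>0$, let $Z=(Z_0/\om^2,Z_1/\om,Z_2/\om)$. We obtain
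\begin{equation}\label{e38}
\int e^{N(L\Phi/\om^2+\zeta\cdot Z)}\,d\sigma=0,\qquad N>0,\ \zeta\in\bb_1 .
\end{equation}
We split this integral using the sets
$$
S_j^\om:=\{\text{points of }S_j\cap V_j\text{ with }|s_j|\le\om^2/2\}.
$$

\emph{The part outside $S_1^\om\times S_2^\om$.} At the points of $V$ we have $s\ge\om^2/2$, and \eqref{e37} gives $|Z|\le8s/\om^2$. So
$$
\re(L\Phi/\om^2+\zeta\cdot Z)\le-(L\g/2-8)\,s/\om^2\le-(C_0+1).
$$
Off $V$, this real part is at most $-(L-1)\delta/\om^2+C/\om$, which is also at most $-(C_0+1)$ for small $\om$. Thus this part of \eqref{e38} is bounded in modulus by
\begin{equation}\label{e39}
\|\sigma\|\,e^{-(C_0+1)N}.
\end{equation}

\emph{The part over $S_1^\om\times S_2^\om$.} By (P1), the maps
$$
x=(c_1s_1/\om^2,\ t_1/\om,\ 0),\qquad y=(c_2s_2/\om^2,\ 0,\ t_2/\om)
$$
send $S_1^\om$ and $S_2^\om$ into $\bb_1$. Let $\nu_1$ and $\nu_2$ be the images under these maps of $e^{NLx_1}\mu_1|_{S_1^\om}$ and $e^{NLy_1}\mu_2|_{S_2^\om}$.

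The functions $\Phi$, $Z_j$ and a branch of $\log a$ are convergent power series in $s_1,t_1,s_2,t_2$. For small $\om$, they become analytic functions of $x_1,x_2,y_1,y_3$ near $\bb_{R_0}\times\bb_{R_0}$. Define
$$
r=Z-(x_1+y_1,\ x_2,\ y_3),\qquad\rho=L(\Phi/\om^2-x_1-y_1)+N^{-1}\log a .
$$
Since $x_3=y_2=0$ on the supports of $\nu_1,\nu_2$, the part of \eqref{e38} over $S_1^\om\times S_2^\om$ is exactly the integral in \eqref{e32}.

By (P2), as $\om\to0$,
$$
r\to(Q(x_2,y_3),0,0),\qquad\Phi/\om^2-x_1-y_1\to Q(x_2,y_3)
$$
uniformly on $\bb_{R_0}\times\bb_{R_0}$, and $|Q|\le\delta_0/(4L)$ there. We now fix $\om$ so small that \eqref{e39} holds and $|r|,|\rho|\le\delta_0$ for all large $N$.

It remains to check \eqref{e31}. As $\re x_1\le0$ on $S_1^\om$, we have $\|\nu_1\|\le\|\mu_1\|\le e^N$ for large $N$. Apply Lemma \ref{l1} to $\mu_1|_{S_1^\om}$, with $X=Ls_1/\om^2$, $Y=t_1/\om$ and $c=c_1$. It gives $v\in(-1,1)$ such that $|F_1(0,c_1v,0)|\ge e^{-2N}$ for $N$ outside a set of zero density. The same argument applies to $\nu_2$. So \eqref{e31} holds for both measures for some arbitrarily large $N$.

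For these $N$, Proposition \ref{p3} provides $\zeta\in\bb_1$ for which the part over $S_1^\om\times S_2^\om$ is at least $e^{-C_0N}$ in modulus. This exceeds \eqref{e39} when $N$ is large, which contradicts \eqref{e38}. Theorem \ref{t2} is proved. \hfill$\Box$

\section{Applications and concluding remarks}\label{s4}

\subsection{Measures as symbols and Fock spaces}\label{s41}
For a compactly supported complex measure $\mu$ on $\bd$, define $T^\al_\mu$ by replacing $f\,dA$ with $d\mu$ in \eqref{e01}. The Fock space $F^2_\al$, $\al>0$, consists of the entire functions in $L^2(\bc,\al e^{-\al|z|^2}dA)$. On it, a compactly supported measure $\mu$ on $\bc$ defines
$$
(T^\al_\mu u)(z):=\al\int e^{\al(z-w)\bar w}u(w)\,d\mu(w).
$$
The next corollary covers vanishing products ($\mu_3=0$), and also the more general identity $T_fT_g=T_h$ considered in \cite{bh,ac1}.

\begin{corollary}\label{c1}
Let $\mu_1,\mu_2,\mu_3$ be compactly supported complex measures on $\Omega$, and suppose that $\supp\mu_1$ and $\supp\mu_2$ have at least two points each. Consider the weights $\al$ for which
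$$
T^\al_{\mu_1}T^\al_{\mu_2}=T^\al_{\mu_3}
$$
on $A^2_\al$ (if $\Omega=\bd$) or on $F^2_\al$ (if $\Omega=\bc$). Every bounded interval contains only finitely many of them, and they satisfy the summability condition in \eqref{e02}.
\end{corollary}

\begin{proof}
Let $\Omega=\bd$ and $d\sigma=(1-z\bar w)^{-2}d\mu_1d\mu_2$. For a weight $\al$ as in the statement and a polynomial $U$, formula \eqref{e23} gives
$$
(\al+1)\int U(\bar z,w)(1-\bar zw)^\al e^{\al\Psi}\,d\sigma=\int U(\bar z,z)(1-|z|^2)^\al\,d\mu_3 .
$$
By uniform approximation on the supports, we may take $U=\bar z^jw^k(1-\bar zw)^{-\al}$. So $\al$ is a zero of the entire function
$$
J(\al)=(\al+1)I_{jk}(\al)-\int\bar z^jz^k\,d\mu_3 .
$$
By Proposition \ref{p2}, we can choose $j,k$ with $I_{jk}\not\equiv0$. Then $J\not\equiv0$. Indeed, if $J\equiv0$, evaluation at $\al=-1$ shows that the last integral is zero, and so $I_{jk}\equiv0$. Since $J(\al)/(\al+1)$ is bounded for $\re\al\ge0$, the claim follows.

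For $\Omega=\bc$, the proof is the same with $d\sigma=d\mu_1d\mu_2$, $U=\bar z^jw^ke^{\al\bar zw}$, and $\al I_{jk}$ in place of $(\al+1)I_{jk}$.
\end{proof}

The assumption on the supports cannot be dropped. If $\mu_1$ is the point mass at $0$ and $d\mu_2=w\,dA$ on $\{|w|\le1/2\}$, then $(T^\al_{\mu_2}u)(0)=0$ for all $u$. So the product vanishes for every $\al$.

\subsection{An application to the Hardy space of the ball}\label{s42}
Let $\mathbb S$ be the unit sphere of $\bc^2$, and let $P:L^2(\mathbb S)\to H^2(\mathbb S)$ be the Szeg\H o projection. For $f\in L^\infty(\mathbb S)$, put $T_fu=P(fu)$, $u\in H^2(\mathbb S)$.

\begin{corollary}\label{c3}
Let $f,g\in L^\infty(\mathbb S)$ be non-zero, and let $f$ depend on $z_1$ only. Assume that $f$ and $g$ vanish a.e. near a common point of the circle $\{z_2=0\}\cap\mathbb S$. Then $T_fT_g\ne0$ and $T_gT_f\ne0$.
\end{corollary}

\begin{proof}
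By taking adjoints, it suffices to treat $T_fT_g$. Write the points of $\mathbb S$ as $(z,(1-|z|^2)^{1/2}e^{it})$. The normalized surface measure is $dA(z)\,dt/(2\pi)$, and $H^2(\mathbb S)$ is the orthogonal sum of the spaces $z_2^lA^2_l$, $l\ge0$. The operator $T_f$ preserves each summand and acts on it as $T^l_f$.

Choose $m$ such that the $m$-th Fourier coefficient $g_m(z)$ of $g$ in $t$ is non-zero. The pair $f,g_m$ satisfies condition (a). For $l\ge|m|$, the scalar product $\langle T_fT_g(z_1^kz_2^{l-m}),z_1^jz_2^l\rangle$ is a positive multiple of
\begin{equation}\label{e41}
\iint\bar z^jw^k\,\frac{(1-|z|^2)^l(1-|w|^2)^{l-m/2}}{(1-z\bar w)^{l+2}}\,f(z)g_m(w)\,dA(z)\,dA(w).
\end{equation}
Set
$$
d\sigma=\frac{(1-|z|^2)^{|m|}(1-|w|^2)^{|m|-m/2}}{(1-z\bar w)^{|m|+2}}\,f(z)g_m(w)\,dA(z)\,dA(w).
$$
This measure is finite, since $1-|z|^2\le2|1-z\bar w|$, and so it is of product type. For $l=|m|+\al$, the integral \eqref{e41} is the integral in \eqref{e23} for this $\sigma$.

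If $T_fT_g=0$, the end of the proof of Lemma \ref{l2} gives $I_{jk}(\al)=0$ for $\al=0,1,2,\dots$ and all $j,k$. These functions are bounded in the right half-plane, so they vanish identically. This contradicts Proposition \ref{p2}.
\end{proof}

\subsection{What is not covered}\label{s43}
Our argument shows that an analytic function of $\al$ is not identically zero, and it gives no information about any particular value of $\al$. We also do not know whether Theorem \ref{t1} holds with no condition on the supports. The simplest configuration left out is that of two supports filling the two sides of one circle in $\bd$. There the normals at any two points of the common boundary never point strictly to the same side of the geodesic joining them, and the phases of Section \ref{s22} are not available.

\section{Appendix A: Proof of Proposition \ref{p1}}\label{s5}

Let $\beta(z,\theta)=\log\frac{1-|z|^2}{|e^{i\theta}-z|^2}$ if $\Omega=\bd$, and $\beta(z,\theta)=\re(ze^{-i\theta})$ if $\Omega=\bc$. We regard $\theta$ as a point at infinity of $\Omega$. Let $S\subset\Omega$ be non-empty, bounded and relatively closed; if $\Omega=\bd$, assume also that $e^{i\theta}\notin\overline S$. Then $\beta(\cdot,\theta)$ attains its maximum on $S$. The set where $\beta(\cdot,\theta)$ exceeds this maximum is a horodisk or a half-plane. So $S$ has an outer disk at each maximum point, and its normal is directed along the geodesic ray to $\theta$.

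\emph{Case 1: one of the sets is not compact.} The pair is then of type (a). The statement is symmetric, so let $S_1$ be non-compact. Take $e^{i\theta}\notin\overline{S_1}\cup\overline{S_2}$ and a maximum point $w_0$ of $\beta(\cdot,\theta)$ on $S_2$. After an automorphism of $\bd$, we have $w_0=0$ and $\theta=0$. The normal at $w_0$ is then $1$.

As $S_1$ is the support of a function, it has non-real points arbitrarily close to $\bt$. Choose such a point $z_*$ and $\eta>0$ so that, with $R=|z_*|$, we have $0<R-\eta<R+\eta<1$ and $[R-\eta,1]\cap\overline{S_1}=\emptyset$. On the annulus $\big||z|-R\big|\le\eta$, consider
$$
G(z)=|\arg z|+\pi(|z|-R)^2/\eta^2,\qquad|\arg z|\le\pi .
$$
Let $z_0$ minimize $G$ on the part of $S_1$ in this annulus. Since $G(z_0)\le G(z_*)<\pi$, the point $z_0$ is interior to the annulus and is not on the negative axis. It is not on the positive axis either, by the choice of $R$ and $\eta$.

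The set $\{G<G(z_0)\}$ is connected, contains $R$, and misses $\overline{S_1}$. So it contains an outer disk at $z_0$ with normal along $-\nabla G(z_0)$. In this direction $|\arg z|$ strictly decreases. Thus the normal points to that side of the diameter through $z_0$ which contains $1$, as does the normal at $w_0$.

\emph{Case 2: both sets are compact.} The pair is then of type (c). For $z,w\in\Omega$, put $\Delta_{z,w}(\theta)=\beta(z,\theta)-\beta(w,\theta)$. This function is covariant under orientation-preserving isometries of $\Omega$. For $z=-w>0$, it equals
$$
\log\frac{1+z^2+2z\cos\theta}{1+z^2-2z\cos\theta}\qquad\text{or}\qquad2z\cos\theta .
$$
From these formulas we read off the following facts for $z\ne w$.
\begin{itemize}
\item The only critical points of $\Delta_{z,w}$ are the two ends of the geodesic through $z,w$, and the values there are $\pm d(z,w)$.
\item The derivative $\Delta'_{z,w}$ is positive on one side of this geodesic and negative on the other.
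\item Seen from the midpoint of $z,w$, each zero of $\Delta_{z,w}$ makes a right angle with each critical point.
\end{itemize}
By the last fact and compactness, there is $\delta>0$ such that, for distinct $z,w\in S_1\cup S_2$, no arc of length $\delta$ contains both a zero and a critical point of $\Delta_{z,w}$.

Let $H_j(\theta)=\max_{S_j}\beta(\cdot,\theta)$. It suffices to find $\theta_1,\theta_2$, a maximum point $z_0\in S_1$ for $\theta_1$, and a maximum point $w_0\in S_2$ for $\theta_2$, such that
\begin{equation}\label{e51}
\Delta'_{z_0,w_0}(\theta_1)\,\Delta'_{z_0,w_0}(\theta_2)>0 .
\end{equation}
The functions $H_1,H_2$ are Lipschitz, so both are differentiable on a set $\Theta$ of full measure. If $\theta\in\Theta$, and $z\in S_1$, $w\in S_2$ are maximum points for $\theta$, then $\Delta'_{z,w}(\theta)=H_1'(\theta)-H_2'(\theta)$. If this is non-zero for some $\theta\in\Theta$, we get \eqref{e51} with $\theta_1=\theta_2=\theta$.

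Otherwise $H_1-H_2$ is a constant $c$, and by symmetry we may assume $c\ge0$. There are $\theta_1,\theta_2\in\Theta$ with $0<\theta_1-\theta_2<\delta$ which have distinct maximum points $w_1,w_2\in S_2$. Indeed, if not, one point $w$ would be a maximum point for all $\theta$. Then $\Delta_{w',w}\le0$ for all $w'\in S_2$, which forces $S_2=\{w\}$.

Let $z_1,z_2\in S_1$ be maximum points for $\theta_1,\theta_2$. We have $\Delta_{z_j,w_j}(\theta_j)=c$ and $\Delta'_{z_j,w_j}(\theta_j)=0$, so $d(z_j,w_j)=c$. We claim that $z_1\ne z_2$. This is clear for $c=0$. If $c>0$ and $z_1=z_2$, then
$$
\Delta_{z_1,w_1}(\theta_2)=H_1(\theta_2)-\beta(w_1,\theta_2)\ge c,
$$
although $\Delta_{z_1,w_1}$ attains its maximum $c$ at $\theta_1$ only.

Each of the functions $\Delta_{w_1,w_2}$ and $\Delta_{z_1,z_2}$ is non-positive at $\theta_2$ and non-negative at $\theta_1$. So each has a zero on $[\theta_2,\theta_1]$, and hence no critical point there. Its derivative is therefore positive on this arc. Take $z_0=z_1$ and $w_0=w_2$. From
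$$
\Delta_{z_1,w_2}=\Delta_{z_1,w_1}+\Delta_{w_1,w_2}=\Delta_{z_1,z_2}+\Delta_{z_2,w_2}
$$
we see that $\Delta'_{z_0,w_0}$ is positive at both $\theta_1$ and $\theta_2$. This gives \eqref{e51}. \hfill$\Box$

\end{document}
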